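\documentclass[11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\Bbbk}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\Fp}{\mathfrak{p}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}

\title{Finite Gr\"obner bases and undecidability of the noetherian property}
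\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether an associative algebra over a field of characteristic zero, given by a finite Gr\"obner basis, is noetherian. This holds already for prime algebras of polynomial growth with a quadratic Gr\"obner basis. The proof attaches to a Diophantine equation a first order differential operator, whose kernels on modules over a ring of differential-difference operators are all finitely generated over the center precisely when the equation has no solution. A Munn algebra converts this finiteness into the ascending chain condition.

By the same construction we show that primeness, semiprimeness, primitivity and semiprimitivity are undecidable for algebras of polynomial growth with a quadratic Gr\"obner basis. Except for primitivity, this remains true for graded Koszul algebras. Thus the recognition theorems of Gateva-Ivanova and Latyshev for these properties of monomial algebras do not extend to algebras with a finite Gr\"obner basis.
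\end{abstract}

\maketitle

\subsubsection*{Notation}
Throughout, $\K$ is a field of characteristic zero with algebraic closure $\bar\K$, and $\N=\{0,1,2,\ldots\}$. Algebras are associative and, unless we say otherwise, unital. Noetherian means left and right noetherian. If $f$ is an element of a ring and $N$ is a left module, we put $\ker(f,N)=\{a\in N\mid fa=0\}$.

\section{Introduction}

\subsection{Recognizable properties}
A finite presentation of an algebra is called \emph{standard} if its relations form a Gr\"obner basis. Such a presentation gives an explicit basis of normal words and a solution to the word problem \cite{Bergman}. The usual undecidability proofs for finitely presented algebras start from an unsolvable word problem (see \cite{BokKuk}), so they do not apply to standard presentations.

The problem of determining which properties of an algebra can be recognized algorithmically from a standard presentation was studied by Gateva-Ivanova and Latyshev \cite{GatLat}. They showed that being finite-dimensional, nilpotent, nil or algebraic is recognizable. The growth is also computable, by a theorem of Ufnarovskij \cite{Ufnarovskij}. For primeness, semiprimeness and semiprimitivity (vanishing of the Jacobson radical), \cite{GatLat} gives algorithms when the relations are monomials. The noetherian property is recognizable for monomial algebras as well, see \cite{Ufnarovskij,BBL}.

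Outside the monomial case there are criteria for special classes, such as algebras of solvable type \cite{KanWei} and binomial skew polynomial rings \cite{Gateva}. There are also sufficient conditions in terms of the leading words \cite{Li}. On the negative side, Ivanov-Pogodaev and Malev \cite{IvaMal} answered questions of Latyshev by constructing algebras with a finite Gr\"obner basis in which one cannot decide whether a given element is nilpotent, or is a zero divisor. Their results concern individual elements. To our knowledge it has remained open whether one can decide, from a standard presentation, if the algebra itself is noetherian, prime, semiprime or semiprimitive.

We answer these four questions in the negative in characteristic zero. Our presentations are \emph{quadratic}: all leading words have length two, for the degree-lexicographic order. They come in one-parameter families. By a \emph{pencil} we mean a family of quadratic standard presentations indexed by $n\in\N$, with a fixed ordered alphabet and fixed leading words, in which each coefficient has the form $a+bn$ with $a,b\in\Q$.

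\subsection{The noetherian property}
Our first main result is the following.

\begin{Theorem}\label{thm:I}
Let $S\subseteq\N$ be recursively enumerable. There is a pencil $(A_n)_{n\in\N}$ of prime $\K$-algebras of polynomial growth such that:
\begin{enumerate}[{\rm (i)}]
\item if $n\notin S$, then $A_n$ is left and right noetherian;
\item if $n\in S$, then $A_n$ is neither left nor right noetherian.
\end{enumerate}
There is also a pencil of prime right noetherian $\K$-algebras of polynomial growth whose $n$th member is left noetherian iff $n\notin S$.
\end{Theorem}

The presentations do not depend on $\K$. The parameter $n$ occurs only in terms of degree one, so all members of each pencil have the same associated graded algebra. Taking $S$ to be non-recursive we obtain:

\begin{Corollary}\label{cor:I}
There is no algorithm which, given a standard presentation with rational coefficients, decides whether the $\K$-algebra it defines is noetherian. The set of such presentations defining noetherian algebras is not recursively enumerable. The same is true for the left and for the right noetherian property.
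\end{Corollary}

The main work lies in part (i) of Theorem \ref{thm:I}. There the absence of solutions of a Diophantine equation has to control every one-sided ideal of the algebra. We obtain this from an exact criterion, Theorem \ref{thm:criterion}. To any polynomial map $\mu:\bar\K^m\to\bar\K^r$ defined over $\K$ we attach an algebra which is left noetherian iff the image of $\mu$ misses $\N^r$, and right noetherian iff the image misses $(\Z_{<0})^r$. Behind the criterion is the fact that $\prod_i(x-c_i)^{\mu_i}$ is a polynomial in $x$ only when all the exponents belong to $\N$.

\subsection{Primeness and the radical}
The construction used for Theorem \ref{thm:I} also turns zero divisors into nilpotent ideals. This gives our second main result.

\begin{Theorem}\label{thm:II}
Let $S\subseteq\N$ be recursively enumerable. There are pencils $(B_n)_{n\in\N}$ and $(\widetilde B_n)_{n\in\N}$ of $\K$-algebras of polynomial growth, the second with homogeneous relations, such that:
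\begin{enumerate}[{\rm (i)}]
\item if $n\notin S$, then $B_n$ is left primitive, and $\widetilde B_n$ is prime and semiprimitive;
\item if $n\in S$, then each of $B_n$ and $\widetilde B_n$ has a nonzero ideal of square zero.
\end{enumerate}
Consequently primeness, semiprimeness, primitivity and semiprimitivity cannot be recognized algorithmically from a standard presentation.
\end{Theorem}

The algebras $\widetilde B_n$ are Koszul by \cite{Priddy}, and they all have the same rational Hilbert series. This should be compared with the work of Anick \cite{Anick}, who encoded Diophantine equations in finitely presented graded algebras so that solutions change the Hilbert series.

We do not treat fields of positive characteristic. We also leave open whether the noetherian property is decidable for standard presentations with homogeneous relations.

\section{Munn algebras}\label{sec:Munn}

In this section we attach an algebra $R(T,F)$ to a square matrix $F$ over an algebra $T$. We show that it inherits a quadratic standard presentation from $T$, and we describe its chain conditions and its primeness in terms of $F$.

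\subsection{Standard presentations}
Let $Y$ be a finite totally ordered alphabet. Words are ordered first by length and then lexicographically. A \emph{quadratic system} is a set of rules $w\to\phi_w$, where $w$ runs through some set of words of length two and $\phi_w$ is a linear combination of words smaller than $w$. A word is \emph{normal} if it has no subword which is the left side of a rule. The normal words span the algebra $\K\langle Y\rangle/(w-\phi_w)$. The system is a \emph{standard presentation} of this algebra if they form a basis. Equivalently, the elements $w-\phi_w$ form a Gr\"obner basis \cite{Bergman}. In that case the normal words of length at most $j$ form a basis for the span of all words of length at most $j$, so they determine the growth.

\begin{Lemma}\label{lem:standard}
Suppose that elements of an algebra $R$, indexed by $Y$, satisfy the rules of a quadratic system, and that the normal words in these elements form a basis of $R$. Then the system is a standard presentation of $R$.
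\end{Lemma}

\begin{proof}
The homomorphism $\K\langle Y\rangle/(w-\phi_w)\to R$ sends a spanning family to a basis.
\end{proof}

\begin{Definition}
Let $f$ be an element of a ring $T$. A matrix $F\in M_d(T)$ \emph{represents} $f$ if $GFG'=\diag(f,1,\ldots,1)$ for some $G,G'\in\mathrm{GL}_d(T)$.
\end{Definition}

The next lemma is Higman's linearization trick \cite{Higman}.

\begin{Lemma}\label{lem:Higman}
Every element $f$ of a free algebra over a field is represented by a matrix whose entries have degree at most one.
\end{Lemma}

\begin{proof}
Start with the $1\times1$ matrix $(f)$. Suppose that the $(i,j)$ entry of a $d\times d$ matrix $F$ has a term $bc$ of degree at least two, where $b$ is a scalar multiple of a letter and $c$ is a word. Delete this term. Add a new row and column, with $b$ in position $(i,d+1)$, $-c$ in position $(d+1,j)$, $1$ in the corner, and zeros elsewhere. One elementary row operation and one elementary column operation turn the new matrix into $\diag(F,1)$. The sum of $\deg-1$ over all nonconstant terms of all entries has dropped by one, so the process terminates.
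\end{proof}

\subsection{The algebra $R(T,F)$}\label{sec:R}
Let $\Ga=\K[z_1,\ldots,z_m]$ with $m\ge0$, let $T_0$ be a nonzero $\K$-algebra, and put $T=\Ga\otimes_\K T_0$. Let $F\in M_d(T)$ represent $f\in T$. Put
\[P=\diag(1,F)\in M_{d+1}(T),\]
where rows and columns are indexed by $0,1,\ldots,d$. We write $I$ for the identity matrix and $E_{ij}$ for the matrix units of $M_{d+1}(T)$. The \emph{Munn algebra} \cite{Munn} with sandwich matrix $P$ is the $\Ga$-module $\SM=M_{d+1}(T)$ with the associative product $X\ast X'=XPX'$. In general it has no identity element.

\begin{Definition}
$R(T,F)=\Ga\oplus\SM$ is the $\Ga$-algebra obtained by adjoining an identity to $\SM$. Thus
\begin{equation}\label{eq:product}
(\ga,X)\ast(\ga',X')=(\ga\ga',\ \ga X'+\ga'X+XPX').
\end{equation}
\end{Definition}

\begin{Proposition}\label{prp:presentation}
Suppose that $T_0$ has a quadratic standard presentation on an alphabet $Y$, and that every entry of $F$ is a $\K$-linear combination of $1,z_1,\ldots,z_m$ and the letters in $Y$. Then $R(T,F)$ has a quadratic standard presentation on the alphabet
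\[z_1<\cdots<z_m<e<Y<u_1<\cdots<u_d<v_1<\cdots<v_d.\]
Its rules are those of $T_0$, with the empty word replaced by $e$, together with
\begin{align}
az_i&\to z_ia &&\text{for all letters $a>z_i$},\label{eq:r1}\\
ea&\to a,\quad ae\to a &&\text{for $a\in\{e\}\cup Y$},\label{eq:r2}\\
u_je&\to u_j,\quad ev_i\to v_i,&&\label{eq:r3}\\
au_j&\to0 &&\text{for $a\in\{e,u_1,\ldots,u_d\}\cup Y$},\label{eq:r4}\\
v_ia&\to0 &&\text{for $a\in\{e,v_1,\ldots,v_d\}\cup Y$},\label{eq:r5}\\
v_iu_j&\to F_{ij}^{\,e},&&\label{eq:r6}
\end{align}
where $F_{ij}^{\,e}$ is obtained from $F_{ij}$ by replacing $1$ by $e$ and each $z_l$ by $z_le$. If $T_0$ has polynomial growth of degree $\delta$, then $R(T,F)$ has polynomial growth of degree $m+\delta$.
\end{Proposition}

\begin{proof}
In each rule the words on the right are smaller than the word on the left. Interpret the letters in $R(T,F)$ by
\[z_i\mapsto z_i\in\Ga,\qquad e\mapsto E_{00},\qquad a\mapsto aE_{00}\ \ (a\in Y),\qquad u_j\mapsto E_{j0},\qquad v_i\mapsto E_{0i}.\]
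We have $tE_{hi}\ast t'E_{jl}=tP_{ij}t'E_{hl}$ for $t,t'\in T$. Since $P_{00}=1$, and $P_{0j}=P_{i0}=0$ and $P_{ij}=F_{ij}$ for $i,j\ge1$, all the rules hold.

By \eqref{eq:r1}, a normal word is an ordered monomial $z^\alpha$ followed by a normal word in the remaining letters. In the latter word, $u_j$ can only come first, $v_i$ can only come last, and $e$ can only occur alone. So the normal words are
\[z^\alpha,\qquad z^\alpha e,\qquad z^\alpha w\ \ (w\text{ nonempty}),\qquad z^\alpha u_jw,\qquad z^\alpha wv_i,\qquad z^\alpha u_jwv_i,\]
where $w$ is a normal word for $T_0$. Their values are the elements $z^\alpha\in\Ga$ and $z^\alpha wE_{ji}\in\SM$ with $0\le i,j\le d$, each occurring once. These form a basis, so Lemma \ref{lem:standard} applies. Counting the normal words gives the last assertion.
\end{proof}

\subsection{Chain conditions}
Write $R=R(T,F)$. For a left $T$-module $N$, let $N^\sharp$ be the space of columns $N^{d+1}$, made into a left $R$-module by
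\begin{equation}\label{eq:action}
(\ga,X)\cdot c=(\ga I+XP)c.
\end{equation}
The functor $N\mapsto N^\sharp$ is exact. Since $P$ represents $f$, there is an isomorphism of $\Ga$-modules
\begin{equation}\label{eq:kernel}
\ker(P,N^{d+1})\cong\ker(f,N).
\end{equation}

\begin{Lemma}\label{lem:submodules}
Let $N$ be a left $T$-module.
\begin{enumerate}[{\rm (i)}]
\item Every $\Ga$-submodule of $\ker(P,N^{d+1})$ is an $R$-submodule of $N^\sharp$.
\item Let $U$ be an $R$-submodule of $N^\sharp$, and let $U_0\subseteq N$ be the $T$-submodule generated by the entries of the columns $Pc$ with $c\in U$. Then $U_0^\sharp\subseteq U$ and $U/U_0^\sharp\subseteq\ker\big(P,(N/U_0)^{d+1}\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): The ideal $\SM$ annihilates this kernel.

\smallskip\noindent
(ii): Taking $X=tE_{ij}$ in \eqref{eq:action} shows that $\SM\cdot U=U_0^\sharp$. The second inclusion is the definition of $U_0$.
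\end{proof}

The following criterion is a matrix variant of the criteria of Stafford \cite[Lem.~1.2]{Stafford} and Rogalski \cite[Sec.~2]{Rogalski} for idealizer rings to be noetherian. See \cite{FanBel} for another recent use of those criteria.

\begin{Proposition}\label{prp:noetherian}
Suppose that $T$ is noetherian. Then:
\begin{enumerate}[{\rm (i)}]
\item $R$ is left noetherian iff $\ker(f,N)$ is a finitely generated $\Ga$-module for every finitely generated left $T$-module $N$;
\item $R$ is right noetherian iff $\{a\in N\mid af=0\}$ is a finitely generated $\Ga$-module for every finitely generated right $T$-module $N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): As a left $R$-module, $\SM$ is the direct sum of its $d+1$ columns, each isomorphic to $T^\sharp$. Also $R/\SM\cong\Ga$. So $R$ is left noetherian iff $T^\sharp$ is a noetherian module.

Suppose that $T^\sharp$ is noetherian and that $N$ is finitely generated. Then $N^\sharp$ is a quotient of a finite direct sum of copies of $T^\sharp$, hence noetherian. By Lemma \ref{lem:submodules}(i) and \eqref{eq:kernel}, $\ker(f,N)$ is a noetherian $\Ga$-module.

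Conversely, assume the condition on kernels and let $U^{(1)}\subseteq U^{(2)}\subseteq\cdots$ be submodules of $T^\sharp$. The left ideals $U^{(j)}_0$ of $T$ form an ascending chain, so they are equal to a fixed left ideal $J$ for large $j$. For such $j$, Lemma \ref{lem:submodules}(ii) shows that $U^{(j)}/J^\sharp$ is a $\Ga$-submodule of $\ker\big(P,(T/J)^{d+1}\big)$. This $\Ga$-module is noetherian by \eqref{eq:kernel}, so the chain stabilizes.

\smallskip\noindent
(ii): The same argument applies, with rows in place of columns.
\end{proof}

\subsection{Ideals}

\begin{Proposition}\label{prp:ideals}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item If $ft=0$ for some nonzero $t\in T$, then $R$ has a nonzero ideal of square zero.
\end{enumerate}
Suppose instead that $f$ is neither a left nor a right zero divisor in $T$, and that $\Ga\cap Tf=0$.
\begin{enumerate}[{\rm (i)}]
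\setcounter{enumi}{1}
\item If $T$ is prime, then so is $R$.
\item If $V$ is a faithful simple left $T$-module with $\ker(f,V)=0$, then $V^\sharp$ is a faithful simple left $R$-module.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Put $Z=\{X\in\SM\mid PX=0\}$. It is nonzero by \eqref{eq:kernel} with $N=T$. It is a $\Ga$-submodule, and $\SM\ast Z=0$ and $Z\ast\SM\subseteq Z$. So it is an ideal of square zero.

\smallskip
For the other two parts we first show that
\begin{equation}\label{eq:faithful}
\ga I+XP\neq0\qquad\text{for every nonzero }(\ga,X)\in R.
\end{equation}
Choose invertible $G,G'$ with $GPG'=\diag(f,1,\ldots,1)$. Then $P$ is not a zero divisor on either side. If $\ga I=-XP$, conjugation by $G'$ gives $\ga I=-(G')^{-1}XG^{-1}\diag(f,1,\ldots,1)$. The first diagonal entry shows that $\ga\in Tf$. Hence $\ga=0$, and then $X=0$.

\smallskip\noindent
(ii): Let $(\ga,X)$ be a nonzero element of an ideal of $R$. The ideal contains $(\ga,X)\ast(0,I)=(0,X')$, where $X'=\ga I+XP\neq0$. Therefore it contains $\SM\ast X'\ast\SM=M_{d+1}(\mathfrak a)$, where $\mathfrak a$ is the ideal of $T$ generated by the entries of the nonzero matrix $PX'P$. For nonzero ideals $\mathfrak a,\mathfrak b$ of $T$, the product $M_{d+1}(\mathfrak a)\ast M_{d+1}(\mathfrak b)$ contains $\mathfrak a\mathfrak bE_{00}\neq0$. So $R$ is prime.

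\smallskip\noindent
(iii): The module $V^\sharp$ is faithful by \eqref{eq:action} and \eqref{eq:faithful}. If $U$ is a nonzero submodule, then $U_0\neq0$ by \eqref{eq:kernel}. So $U_0=V$, and $U=V^\sharp$ by Lemma \ref{lem:submodules}(ii).
\end{proof}

\section{Differential-difference operators}\label{sec:operators}

In this section we determine exactly when the condition of Proposition \ref{prp:noetherian} holds for a class of first order operators.

\subsection{The operators $f_\mu$}\label{sec:fmu}
Let $T_0$ be the algebra generated by $x,\pa,y^{\pm1}$ subject to
\[\pa x-x\pa=1,\qquad yx=(x+1)y,\qquad y\pa=\pa y.\]
It is a skew Laurent extension of the first Weyl algebra, with basis $x^a\pa^by^c$, where $a,b\in\N$ and $c\in\Z$. By Lemma \ref{lem:standard}, it has the following standard presentation on the alphabet $x<\pa<y<\bar y$, where $\bar y$ stands for $y^{-1}$:
\begin{equation}\label{eq:T0}
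\begin{gathered}
\pa x\to x\pa+1,\qquad yx\to xy+y,\qquad \bar yx\to x\bar y-\bar y,\\
y\pa\to\pa y,\qquad\bar y\pa\to\pa\bar y,\qquad y\bar y\to1,\qquad\bar yy\to1.
\end{gathered}
\end{equation}
It has polynomial growth of degree $3$. Put $T=\Ga\otimes_\K T_0$ as in Section \ref{sec:R}. This is a noetherian domain, see \cite[Ch.~1]{McCRob}.

Let $r\ge1$ and fix $c_1,\ldots,c_r\in\Q$ which are pairwise incongruent modulo $\Z$. For $\mu=(\mu_1,\ldots,\mu_r)\in\Ga^r$ put
\begin{equation}\label{eq:fmu}
g=\prod_{i=1}^r(x-c_i),\qquad\rho=\sum_{i=1}^r\frac{\mu_i}{x-c_i},\qquad f_\mu=g\pa-g\rho.
\end{equation}
Since $g\rho\in\Ga[x]$, we have $f_\mu\in T$. We also regard $\mu$ as a polynomial map $\bar\K^m\to\bar\K^r$.

\begin{Example}\label{ex:1}
Take $m=0$, $r=1$ and $c_1=0$. Then $\mu\in\K$ and $f_\mu=x\pa-\mu$. This element is represented by $F=\begin{pmatrix}-\mu&x\\-\pa&1\end{pmatrix}$. By Proposition \ref{prp:presentation}, $R(T,F)$ has a quadratic standard presentation on nine letters.
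\end{Example}

\subsection{Two lemmas}
The first lemma rests on the computation that proves Kashiwara's lemma for the affine line.

\begin{Lemma}\label{lem:Kashiwara}
Let $N$ be a finitely generated left $T$-module and let $s\in\N$. Then $\ker(g^s,N)$ is a finitely generated $\Ga$-module.
\end{Lemma}

\begin{proof}
If two $\Ga$-linear endomorphisms of $N$ have finitely generated kernels, then so does their composite. Thus it suffices to treat $H=\ker(x-c,N)$ for $c\in\K$. Since $N$ is a noetherian $T$-module, it is enough to show that
\begin{equation}\label{eq:contract}
TH'\cap H=H'\qquad\text{for every $\Ga$-submodule $H'\subseteq H$.}
\end{equation}
We have $TH'=\sum_{j\in\Z}\sum_{l\ge0}y^j\pa^lH'$. For $h\in H$ and $l\ge1$,
\[(x-c)\pa^lh=-l\,\pa^{l-1}h.\]
Moreover $(x-c+j)y^j=y^j(x-c)$. So $y^j\pa^lH'$ lies in the generalized eigenspace of $x$ with eigenvalue $c-j$. These eigenvalues are distinct for distinct $j$. Hence any $a\in TH'\cap H$ can be written $a=\sum_{l=0}^b\pa^lh_l$ with $h_l\in H'$. If $b\ge1$, then $0=(x-c)^ba=(-1)^b\,b!\,h_b$, so $h_b=0$. By descending induction $a=h_0\in H'$.
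\end{proof}

The second lemma is the well-known differential counterpart of Dedekind's independence theorem.

\begin{Lemma}\label{lem:Dedekind}
Let $\kappa$ be a field of characteristic zero and $L=\kappa(x)$. Let $W$ be an $L$-vector space with an additive map $\pa$ such that $\pa(ha)=h'a+h\,\pa a$ for $h\in L$ and $a\in W$. Let $(\rho_j)_{j\in\Z}$ be elements of $L$ such that, for $j\neq l$, the difference $\rho_j-\rho_l$ is not of the form $h'/h$ with $h\in L^\times$. Put $W_j=\{a\in W\mid\pa a=\rho_ja\}$. Then the multiplication map
\[\bigoplus_{j\in\Z}L\otimes_\kappa W_j\longrightarrow W\]
is injective.
\end{Lemma}

\begin{proof}
Choose a $\kappa$-basis of each $W_j$. If the map is not injective, take a shortest relation $\sum_{t=1}^bh_ta_t=0$ among these basis vectors, with $a_t\in W_{j_t}$, $h_t\in L^\times$ and $h_1=1$. Applying $\pa-\rho_{j_1}$ gives the shorter relation
\[\sum_{t=2}^b\big(h_t'+(\rho_{j_t}-\rho_{j_1})h_t\big)a_t=0,\]
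whose coefficients must vanish. So $\rho_{j_1}-\rho_{j_t}=h_t'/h_t$ for all $t$. By hypothesis $j_t=j_1$, and then $h_t\in\kappa$. This contradicts the choice of the basis of $W_{j_1}$.
\end{proof}

\subsection{Finiteness of kernels}
In the next theorem we need finite generation over $\Ga$, which is stronger than finite dimension over its residue fields. The idea of using a Dedekind-type independence statement to control denominators, and so to obtain finite generation over a commutative subring, also appears in the theory of Galois orders \cite[Sec.~2]{Hartwig}.

\begin{Theorem}\label{thm:kernels}
For $\mu\in\Ga^r$ the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\ker(f_\mu,N)$ is a finitely generated $\Ga$-module for every finitely generated left $T$-module $N$;
\item $\mu(\xi)\notin\N^r$ for every $\xi\in\bar\K^m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Suppose that $\mu(\xi)=(n_1,\ldots,n_r)\in\N^r$. Let $\kappa$ be the image of the evaluation map $\Ga\to\bar\K$ at $\xi$, which is a field. Make $N=\kappa[x][\tau^{\pm1}]$ into a $T$-module by letting $\Ga$, $x$ and $\pa=d/dx$ act in the usual way, and putting $y\cdot h(x)\tau^j=h(x+1)\tau^{j+1}$. This module is generated by $1$. The kernel of $f_\mu$ contains $\prod_i(x-c_i)^{n_i}\,\tau^j$ for all $j\in\Z$. So it has infinite dimension over $\kappa$, and (i) fails.

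\smallskip\noindent
(ii)$\Rightarrow$(i): We begin with a reduction. Call a $T$-module \emph{pure} if, for some prime ideal $\Fp$ of $\Ga$, it is a torsion-free module over $\bar\Ga=\Ga/\Fp$ and is either torsion or torsion-free over $\bar\Ga[x]$.

Every nonzero $T$-module has a nonzero pure submodule. Indeed, let $\Fp$ be maximal among the annihilators in $\Ga$ of nonzero elements. Then $\Fp$ is prime, and the elements killed by $\Fp$ form a nonzero $T$-submodule which is torsion-free over $\bar\Ga$. Its $\bar\Ga[x]$-torsion is again a $T$-submodule, because $h(x)a=0$ implies $h(x)^2\pa a=0$ and $h(x\pm1)y^{\pm1}a=0$. We take this torsion submodule if it is nonzero, and the whole submodule otherwise.

It follows that a finitely generated $T$-module has a finite filtration with pure factors. The functor $\ker(f_\mu,-)$ is left exact and $\Ga$ is noetherian. So it suffices to prove that $H=\ker(f_\mu,N)$ is finitely generated over $\Ga$ when $N$ is finitely generated and pure. Let $\Fp$ and $\bar\Ga$ be as above, put $\kappa=\Frac\bar\Ga$, and let $\bar\mu_i$ be the image of $\mu_i$ in $\kappa$.

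\smallskip\noindent
\emph{Case 1: $N$ is torsion over $\bar\Ga[x]$.}
Then $N$ embeds in $\kappa\otimes_{\bar\Ga}N$. This is the direct sum of its $q$-primary components, where $q$ runs through the monic irreducible polynomials in $\kappa[x]$. Each component is stable under $\pa$, hence under $f_\mu$. Let $a\neq0$ lie in the $q$-primary component and satisfy $f_\mu a=0$. Let $s\ge1$ be minimal with $q^sa=0$, and put $b=q^{s-1}a\neq0$. Then $qb=0$ and $q^s\pa a=-sq'b$. Hence
\[0=q^sf_\mu a=-s\,g\,q'\,b.\]
Since $q$ does not divide $q'$, it divides $g$. So $q=x-c_i$ for some $i$. Write $g=(x-c_i)g_i$. The polynomial $g\rho$ takes the value $\mu_ig_i(c_i)$ at $x=c_i$, so
\[0=q^{s-1}f_\mu a=g_i\,q^s\pa a-(g\rho)\,b=-g_i(c_i)(s+\bar\mu_i)\,b.\]
Thus $s=-\bar\mu_i$ in $\kappa$, which leaves at most one value of $s$ for each $i$. Consequently $H\subseteq\ker(g^{s_0},N)$ for some $s_0\in\N$, and Lemma \ref{lem:Kashiwara} applies.

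\smallskip
In the two remaining cases $N$ is torsion-free over $\bar\Ga[x]$. Put $L=\kappa(x)$. Then $N$ embeds in the $L$-vector space $W=L\otimes_{\bar\Ga[x]}N$. The actions of $\pa$ and $y$ extend to $W$ by
\[\pa(h\otimes a)=h'\otimes a+h\otimes\pa a,\qquad y\big(h(x)\otimes a\big)=h(x+1)\otimes ya.\]
We regard $\rho$ as an element of $L$. Then $H=\{a\in N\mid\pa a=\rho a\}$.

\smallskip\noindent
\emph{Case 2: $N$ is torsion-free over $\bar\Ga[x]$, and $\bar\mu_i\notin\Z$ for some $i$.}
Put $\rho_j=\rho(x+j)$ for $j\in\Z$. Let $j\neq l$. Since $c_1,\ldots,c_r$ are pairwise incongruent modulo $\Z$, the function $\rho_l$ has no pole at $c_i-j$. So $\rho_j-\rho_l$ has residue $\bar\mu_i\notin\Z$ there. A function $h'/h$ has integer residues, so Lemma \ref{lem:Dedekind} applies. In its notation we have $H\subseteq W_0$ and $y^jW_0\subseteq W_j$.

We claim that \eqref{eq:contract} holds for this $H$. Since $N$ is noetherian, this will show that $H$ is a noetherian $\Ga$-module. Let $H'\subseteq H$ be a $\Ga$-submodule and put
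\[C=\K[x,g^{-1}]\,H'\subseteq LW_0.\]
For $a\in H'$ we have $\pa a=\sum_t(x-c_t)^{-1}\mu_ta\in C$. Thus $C$ is stable under $\Ga$, $x$ and $\pa$, and therefore $TH'\subseteq\sum_jy^jC$. Here $y^jC\subseteq LW_j$, and the sum of the spaces $LW_j$ is direct by Lemma \ref{lem:Dedekind}. So any $a\in TH'\cap H$ belongs to $C$. Write $a=\sum_th_ta_t$ with $h_t\in\K[x,g^{-1}]$ and $a_t\in H'$. By Lemma \ref{lem:Dedekind} again,
\[1\otimes a=\sum_th_t\otimes a_t\qquad\text{in }\ \kappa[x,g^{-1}]\otimes_\kappa W_0\subseteq L\otimes_\kappa W_0.\]
Evaluate the first tensor factor at some $c\in\Q$ with $g(c)\neq0$. We get $a=\sum_th_t(c)a_t$ with $h_t(c)\in\K$. Hence $a\in H'$, as claimed.

\smallskip\noindent
\emph{Case 3: $N$ is torsion-free over $\bar\Ga[x]$, and $\bar\mu_i=n_i\in\Z$ for all $i$.}
The ideal $\Fp$ has a zero $\xi\in\bar\K^m$, and $\mu(\xi)=(n_1,\ldots,n_r)$. By (ii) some $n_i$ is negative. So $\varphi=\prod_i(x-c_i)^{n_i}\in L$ is not a polynomial. Note that $\varphi'/\varphi=\rho$.

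Let $N_0$ be the set of elements of $N$ killed by a power of $\pa$. It is a $T$-submodule, since $\pa$ commutes with $\Ga$ and $y^{\pm1}$, and $\pa^{l+1}x=x\pa^{l+1}+(l+1)\pa^l$. Fix $s\in\N$ such that $g^s\varphi$ is a polynomial. Let $0\neq a\in H$ and put $b=\varphi^{-1}a\in W$. Then $\pa b=0$, so for every $l\ge0$
\[\pa^la=\varphi^{(l)}b\neq0,\qquad\pa^l(g^sa)=(g^s\varphi)^{(l)}b.\]
The second expression vanishes for large $l$. Thus $a\notin N_0$ and $g^sa\in N_0$. This shows that $H$ embeds in $\ker(g^s,N/N_0)$, which is finitely generated by Lemma \ref{lem:Kashiwara}.
\end{proof}

\subsection{The noetherian criterion}

\begin{Theorem}\label{thm:criterion}
Let $T$ be as in Section \ref{sec:fmu}, let $\mu\in\Ga^r$, and let $F$ be any matrix representing $f_\mu$. Then:
\begin{enumerate}[{\rm (i)}]
\item $R(T,F)$ is prime;
\item $R(T,F)$ is left noetherian iff $\mu(\bar\K^m)\cap\N^r=\emptyset$;
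\item $R(T,F)$ is right noetherian iff $\mu(\bar\K^m)\cap(\Z_{<0})^r=\emptyset$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i): The ring $T$ is a differential polynomial ring in $\pa$ over the domain generated by $\Ga$, $x$ and $y^{\pm1}$. So the degree in $\pa$ is additive. Since $f_\mu$ has degree one, $\Ga\cap Tf_\mu=0$. Now apply Proposition \ref{prp:ideals}(ii).

\smallskip\noindent
(ii): By Proposition \ref{prp:noetherian}(i) and Theorem \ref{thm:kernels}.

\smallskip\noindent
(iii): There is a $\Ga$-linear anti-automorphism of $T$ with $x\mapsto x$, $\pa\mapsto-\pa$ and $y\mapsto y^{-1}$. It sends $f_\mu$ to
\[-\pa g-g\rho=-(g\pa+g'+g\rho)=-f_{\mu^\vee},\qquad\text{where }\mu^\vee_i=-1-\mu_i.\]
By Proposition \ref{prp:noetherian}(ii) and Theorem \ref{thm:kernels}, $R(T,F)$ is right noetherian iff $\mu^\vee$ takes no value in $\N^r$. This is the stated condition.
\end{proof}

\begin{Example}
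The algebra in Example \ref{ex:1} is noetherian if $\mu\notin\Z$. It is right but not left noetherian if $\mu\in\N$, and left but not right noetherian if $\mu\in\Z_{<0}$.
\end{Example}

\section{Diophantine sets}\label{sec:Diophantine}

We now prove the two main theorems. The only result we need from logic is the Davis--Putnam--Robinson--Matiyasevich theorem.

\begin{Theorem}[\cite{Matiyasevich}]\label{thm:DPRM}
For every recursively enumerable set $S\subseteq\N$ there are $l\ge1$ and $p\in\Z[\nu,z_1,\ldots,z_l]$ such that
\[S=\{n\in\N\mid p(n,\zeta)=0\text{ for some }\zeta\in\N^l\}.\]
\end{Theorem}

Fix $S$, $l$ and $p$ for the rest of the section.

\subsection{Noetherian algebras}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Let $\Ga=\K[z_1,\ldots,z_l,\sigma]$, so that $m=l+1$ and $z_m=\sigma$. Let $T$ be as in Section \ref{sec:fmu}. Put $r=l+3$ and $c_i=i/r$. For $n\in\N$ define $\eta,\mu\in\Ga^r$ by
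\begin{equation}\label{eq:mu}
\eta=\big(z_1,\ldots,z_l,\ -p(n,z)^2,\ 0,\ 1-\sigma^2\big),\qquad\mu_i=\sigma\eta_i+\frac{\sigma-1}{2}.
\end{equation}

We first construct the pencil. There is a single element of the free algebra $\Q\langle\nu,z_1,\ldots,z_m,x,\pa\rangle$ whose image in $T$ under $\nu\mapsto n$ is $f_\mu$, for every $n$. Apply Lemma \ref{lem:Higman} to this element and then specialize $\nu$ to $n$. We obtain matrices
\[F_n=F'+nF''\]
representing $f_\mu$. Here the entries of $F'$ are rational linear combinations of $1,z_1,\ldots,z_m,x,\pa$, the entries of $F''$ are rational numbers, and neither matrix depends on $n$. Put $A_n=R(T,F_n)$. By \eqref{eq:T0} and Proposition \ref{prp:presentation}, these algebras form a pencil and have polynomial growth of degree $l+4$. The parameter $n$ occurs only in the coefficients of $e$ in the rules \eqref{eq:r6}. Each $A_n$ is prime by Theorem \ref{thm:criterion}(i).

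Next suppose that $\mu(\zeta,s)\in\N^r$ for some $(\zeta,s)\in\bar\K^l\times\bar\K$. The next to last coordinate is $(s-1)/2$, so $s$ is a positive odd integer. The last coordinate is
\[s(1-s^2)+\frac{s-1}{2}=(s-1)\Big(\frac12-s(s+1)\Big),\]
which is negative unless $s=1$. Hence $s=1$ and
\[\mu(\zeta,1)=\big(\zeta_1,\ldots,\zeta_l,\ -p(n,\zeta)^2,\ 0,\ 0\big).\]
This vector lies in $\N^r$ iff $\zeta\in\N^l$ and $p(n,\zeta)=0$. So $\mu$ takes a value in $\N^r$ iff $n\in S$. By \eqref{eq:mu} we also have $\mu_i(\zeta,-s)=-1-\mu_i(\zeta,s)$ for all $i$. So $\mu$ takes a value in $(\Z_{<0})^r$ iff $n\in S$. Parts (i) and (ii) now follow from Theorem \ref{thm:criterion}.

For the last assertion, repeat the construction with $\Ga=\K[z_1,\ldots,z_l]$, $r=l+2$ and
\[\mu=\big(z_1,\ldots,z_l,\ -p(n,z)^2,\ 0\big).\]
This map takes no value in $(\Z_{<0})^r$, and it takes a value in $\N^r$ iff $n\in S$.
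\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:I}]
Choose $S$ recursively enumerable but not recursive, so that $\N\setminus S$ is not recursively enumerable. The presentation of $A_n$ is computable from $n$. Each of the three noetherian properties holds for $A_n$ exactly when $n\in\N\setminus S$.
\end{proof}

\begin{Remark}
By the nine unknowns theorem of Matiyasevich, see \cite{Jones}, one may take $l=9$ in Theorem \ref{thm:DPRM}. Thus Corollary \ref{cor:I} holds for prime algebras of Gelfand--Kirillov dimension $13$.
\end{Remark}

\subsection{Prime and primitive algebras}
In this subsection $\Ga=\K$, and we use a different algebra $T$. Let $V=\K[x_1,\ldots,x_l]$. Let $T\subseteq\End_\K(V)$ be generated by the multiplications $x_i$, the partial derivatives $\pa_i$, and the projection $\pi:h\mapsto h(0)$. The $x_i$ and $\pa_i$ generate a copy of the $l$th Weyl algebra $D$. Since $V$ is a simple $D$-module, it is a faithful simple $T$-module.

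\begin{Lemma}\label{lem:Fock}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item On the alphabet $x_1<\cdots<x_l<\pi<\pa_1<\cdots<\pa_l$, the algebra $T$ has the standard presentation
\begin{gather*}
x_jx_i\to x_ix_j,\quad\pa_j\pa_i\to\pa_i\pa_j\quad(i<j),\qquad\pa_ix_j\to x_j\pa_i+\delta_{ij},\\
\pa_i\pi\to0,\qquad\pi x_i\to0,\qquad\pi\pi\to\pi.
\end{gather*}
It has polynomial growth of degree $2l$.
\item $T/T\pi T\cong D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The rules hold in $T$. The normal words are $x^\alpha\pa^\beta$ and $x^\alpha\pi\pa^\beta$ with $\alpha,\beta\in\N^l$. The operator $x^\alpha\pi\pa^\beta$ sends $x^\beta$ to $\beta!\,x^\alpha$ and kills all other monomials. So the words of the second kind are linearly independent operators of finite rank, and they span $T\pi T$. The words of the first kind form a basis of $D$. The operators of finite rank in $D$ form a proper ideal, which is zero since $D$ is simple. Hence $T=D\oplus T\pi T$. This proves (ii), and (i) follows from Lemma \ref{lem:standard}.
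\end{proof}

We encode the equation by Euler operators. This is a standard device for proving undecidability results about partial differential equations, see for example \cite{DenLip}.

\begin{proof}[Proof of Theorem \ref{thm:II}]
For $n\in\N$ put
\[h_n(z)=(1+z_1)\,p(n,z),\qquad f_n=h_n(x_1\pa_1,\ldots,x_l\pa_l)\in T.\]
Then $f_n$ multiplies the monomial $x^\alpha\in V$ by $h_n(\alpha)$. As in the proof of Theorem \ref{thm:I}, Lemma \ref{lem:Higman} gives matrices $F_n=F'+nF''$ representing $f_n$, whose entries have degree at most one. Put $B_n=R(T,F_n)$. By Lemma \ref{lem:Fock}(i) and Proposition \ref{prp:presentation}, these algebras form a pencil and have polynomial growth.

If $n\in S$, choose $\alpha\in\N^l$ with $h_n(\alpha)=0$. Then $f_n\cdot x^\alpha\pi=0$ in $T$. By Proposition \ref{prp:ideals}(i), $B_n$ has a nonzero ideal $Z$ of square zero.

If $n\notin S$, then $f_n$ is bijective on $V$, so it is not a zero divisor in $T$ on either side. The polynomial $p(n,z)$ is nonzero, so $h_n$ is not constant. Hence $f_n$ has positive order as an element of $D$, and it has no left inverse there. By Lemma \ref{lem:Fock}(ii) it has no left inverse in $T$, that is, $\K\cap Tf_n=0$. By Proposition \ref{prp:ideals}(iii), $B_n$ is left primitive.

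It remains to homogenize. Let $B_{n,j}$ be the span of the words of length at most $j$ in $B_n$, and let
\[\widetilde B_n=\bigoplus_{j\ge0}B_{n,j}\,t^j\subseteq B_n[t]\]
be the Rees algebra. Add $t$ to the alphabet as its smallest letter, and interpret each old letter $a$ as $at$. On the right side of each old rule, replace every word $w$ of length $i<2$ by $t^{2-i}w$. Add the rules $at\to ta$. The normal words are now $t^iw$ with $w$ normal for $B_n$, and they form a basis of $\widetilde B_n$. By Lemma \ref{lem:standard}, $(\widetilde B_n)$ is a pencil of algebras of polynomial growth with homogeneous relations.

If $n\in S$, then $Z[t]\cap\widetilde B_n$ is a nonzero ideal of square zero. Suppose that $n\notin S$. The element $t$ is central and regular, and $\widetilde B_n[t^{-1}]=B_n[t^{\pm1}]$ is prime. So $\widetilde B_n$ is prime. For each $c\in\K^\times$, evaluation at $t=c$ maps $\widetilde B_n$ onto the primitive algebra $B_n$. Since $\K$ is infinite, the kernels of these maps intersect in zero. So $\widetilde B_n$ is semiprimitive.

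Finally, a primitive algebra is prime, semiprime and semiprimitive, while an algebra with a nonzero ideal of square zero has none of the four properties. Taking $S$ non-recursive proves the last assertion.
\end{proof}

\end{document}
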